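\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\spn}{span}

\title[A Galerkin proof for magnetic fluids with unmatched densities]
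{A short Galerkin proof of the existence of weak solutions to a diffuse
interface model for magnetic fluids with unmatched densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kalousek, Mitra and Schl\"omerkemper on
global weak solutions, in two and three dimensions, for two incompressible
magnetic fluids with unmatched densities and a singular mixing energy. The
solution is the limit of one sequence of solutions to ordinary differential
equations. The Galerkin space of the order parameter contains the products of
the discrete velocities, which makes the energy balance exact. The
regularization of the potential is chosen after that space, which keeps the
density positive. All assertions of the theorem are recovered, including the
improved regularity.
\end{abstract}

\maketitle

\section{Introduction}

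Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain of class $C^2$, let
$T>0$, and put $Q_T=\Omega\times(0,T)$ and $\Sigma_T=\partial\Omega\times(0,T)$.
We study a mixture of two viscous magnetic fluids with velocity
$v:Q_T\to\R^d$, pressure $\pi$, magnetization $M:Q_T\to\R^3$, order parameter
$\phi$ and chemical potential $\mu$. The model of \cite{KMS} is
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_t(\rho v)+\dvr\bigl(v\otimes(\rho v+J)\bigr)-\dvr(2\nu(\phi)\D v)+\nabla\pi
   =\mu\nabla\phi+h\nabla M &&\text{in }Q_T,\\
&\dvr v=0 &&\text{in }Q_T,\\
&\partial_tM+(v\cdot\nabla)M=-h &&\text{in }Q_T,\\
&\partial_t\phi+(v\cdot\nabla)\phi=\Delta\mu &&\text{in }Q_T,\\
&\mu=-\eta\Delta\phi+\Psi'(\phi)+\xi'(\phi)e(M) &&\text{in }Q_T,\\
&v=0,\quad \partial_nM=0,\quad \partial_n\phi=\partial_n\mu=0 &&\text{on }\Sigma_T,\\
&(v,M,\phi)(\cdot,0)=(v_0,M_0,\phi_0) &&\text{in }\Omega.
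\end{aligned}\right.
\end{equation}
Here $\alpha,\eta>0$ are constants, $\D v$ is the symmetric part of $\nabla v$,
$(h\nabla M)_i=h\cdot\partial_iM$, and
\begin{equation}\label{defh}
h=-\dvr(\xi(\phi)\nabla M)+\frac{\xi(\phi)}{\alpha^2}(|M|^2-1)M,\qquad
e(M)=\frac{|\nabla M|^2}{2}+\frac{(|M|^2-1)^2}{4\alpha^2}.
\end{equation}
If $\widetilde\rho_1,\widetilde\rho_2>0$ are the densities of the pure fluids,
the density and the relative flux are
\begin{equation}\label{defrho}
\rho=\rho(\phi)=\frac{\widetilde\rho_1+\widetilde\rho_2}{2}+\beta\phi,\qquad
J=-\beta\nabla\mu,\qquad \beta=\frac{\widetilde\rho_2-\widetilde\rho_1}{2}.
\end{equation}

Global weak solutions to \eqref{system} were constructed in
\cite[Theorem 1.1]{KMS}, and our purpose is a simpler proof of that result. It
is stated in Section~\ref{sec:main}. Section~\ref{sec:ideas} describes the
method, Section~\ref{sec:phys} the structure of the model, and
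Section~\ref{sec:bib} the earlier work.

\subsection{Functional framework and main result}\label{sec:main}

\subsubsection{Functional settings}
Function spaces are taken over $\Omega$ unless another set is indicated. We
write $H^1=W^{1,2}$, $\|\cdot\|_s$ for the norm of $L^s$,
$(f,g)=\int_\Omega f\cdot g$, and $\overline f$ for the mean value of $f$. The
closures of the smooth, compactly supported, solenoidal fields in $L^2$ and in
$H^1$ are $L^2_{\dvr}$ and $H^1_{0,\dvr}$. Further,
\[
V=H^1_{0,\dvr}\cap W^{2,2},\qquad
W^{2,s}_n=\{u\in W^{2,s}:\partial_nu=0\},\qquad
K=\{\chi\in H^1:|\chi|\leq1\text{ a.e.}\}.
\]
The space $V$ carries the norm of $W^{2,2}$. It embeds in
$W^{1,6}\cap L^\infty$ and is dense in $L^2_{\dvr}$. The subscript in $C_w$
means weak continuity.

Besides textbook analysis, we use two classical linear results, valid in bounded
$C^2$ domains for $1<s<\infty$.
\begin{itemize}
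\item[(N)] The map $1-\Delta:W^{2,s}_n\to L^s$ is an isomorphism
\cite[Theorem 2.4.2.7]{Grisvard}.
\item[(H)] The orthogonal projection $\Pi$ of $L^2(\Omega;\R^d)$ onto
$\nabla H^1$ is bounded in the norm of $L^s$ (Helmholtz decomposition,
\cite[Section III.1]{Galdi}).
\end{itemize}

\subsubsection{Existence of weak solutions}

\begin{assumption}\label{ass}
The functions $\xi\in C^1(\R)$ and $\nu\in C(\R)$ satisfy
$0<c_1\leq\xi\leq c_2$ and $0<\nu_1\leq\nu\leq\nu_2$. The potential
$\Psi\in C([-1,1])\cap C^2((-1,1))$ satisfies $\Psi'(s)\to\pm\infty$ as
$s\to\pm1$, and $\Psi''\geq-\kappa$ for some $\kappa\geq0$.
\end{assumption}

The further conditions $\nu\in C^1(\R)$ and $\sup\xi'<\infty$ of \cite{KMS} will
not be needed.

\begin{definition}\label{def}
Let $(v_0,M_0,\phi_0)\in L^2_{\dvr}\times H^1\times K$ and
$\rho_0=\rho(\phi_0)$. A weak solution to \eqref{system} is a quadruple
\begin{equation}\label{spaces}
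\begin{aligned}
v&\in C_w([0,T];L^2_{\dvr})\cap L^2(0,T;H^1_{0,\dvr}),\\
M&\in C_w([0,T];H^1)\cap C([0,T];L^2)\cap W^{1,2}(0,T;L^{3/2}),\\
\phi&\in C_w([0,T];H^1)\cap C([0,T];L^2)\cap L^2(0,T;W^{2,1}),
   \qquad \Psi'(\phi)\in L^1(Q_T),\\
\mu&\in L^2(0,T;H^1)
\end{aligned}
\end{equation}
with the following properties. For all $t\in(0,T)$, $\psi_1\in C^1_c([0,T);V)$
and $\psi_2,\psi_3\in C^1_c([0,T);H^1)$,
\begin{equation}\label{weak}
\begin{aligned}
(\rho v,\psi_1)(t)-(\rho_0v_0,\psi_1(0))
 &=\int_0^t\Bigl[(\rho v,\partial_t\psi_1)+\bigl(v,((\rho v+J)\cdot\nabla)\psi_1\bigr)
   -(2\nu(\phi)\D v,\D\psi_1)\\
 &\qquad\qquad-(\phi\nabla\mu,\psi_1)+\bigl(h,(\psi_1\cdot\nabla)M\bigr)\Bigr],\\
(M,\psi_2)(t)-(M_0,\psi_2(0))
 &=\int_0^t\Bigl[(M,\partial_t\psi_2)-((v\cdot\nabla)M,\psi_2)
   -(\xi(\phi)\nabla M,\nabla\psi_2)\\
 &\qquad\qquad-\alpha^{-2}\bigl(\xi(\phi)(|M|^2-1)M,\psi_2\bigr)\Bigr],\\
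(\phi,\psi_3)(t)-(\phi_0,\psi_3(0))
 &=\int_0^t\Bigl[(\phi,\partial_t\psi_3)-((v\cdot\nabla)\phi,\psi_3)
   -(\nabla\mu,\nabla\psi_3)\Bigr],
\end{aligned}
\end{equation}
where $h$, $\rho$ and $J$ are given by \eqref{defh} and \eqref{defrho}. Moreover,
\begin{equation}\label{weakmu}
\mu-\xi'(\phi)e(M)=-\eta\Delta\phi+\Psi'(\phi)\quad\text{a.e.\ in }Q_T,
\end{equation}
\begin{equation}\label{init}
\lim_{t\to0+}\bigl(\|v(t)-v_0\|_2+\|M(t)-M_0\|_{H^1}+\|\phi(t)-\phi_0\|_{H^1}\bigr)=0.
\end{equation}
\end{definition}

The total energy is
\[
E_{tot}(v,M,\phi)=\int_\Omega\Bigl(\frac12\rho(\phi)|v|^2+\xi(\phi)e(M)
+\frac\eta2|\nabla\phi|^2+\Psi(\phi)\Bigr),\qquad E_0:=E_{tot}(v_0,M_0,\phi_0).
\]

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold, and let
$(v_0,M_0,\phi_0)\in L^2_{\dvr}\times H^1\times K$ with $|\overline{\phi_0}|<1$.
Then \eqref{system} has a weak solution in the sense of Definition~\ref{def},
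and there is $p>2$ such that
\begin{equation}\label{addreg}
M\in L^2(0,T;W^{1,p}),\qquad \phi\in L^2(0,T;W^{2,\frac{2p}{p+2}}),\qquad
\Psi'(\phi)\in L^2(0,T;L^{\frac{2p}{p+2}}).
\end{equation}
This solution also has the following properties.
\begin{itemize}
\item[(i)] For every $t\in[0,T]$,
\begin{equation}\label{energy}
E_{tot}(v(t),M(t),\phi(t))+\int_0^t\int_\Omega
\bigl(2\nu(\phi)|\D v|^2+|\nabla\mu|^2+|h|^2\bigr)\leq E_0.
\end{equation}
\item[(ii)] For a.e.\ $t$ the field $G=\xi(\phi)\nabla M$ has its divergence in
$L^2$, and $\gamma_nG=0$ in $(W^{\frac12,2}(\partial\Omega))'$. Here the normal
trace is defined by the Stokes formula
$\langle\gamma_nG,Z|_{\partial\Omega}\rangle=(\dvr G,Z)+(G,\nabla Z)$,
$Z\in H^1$.
\item[(iii)] If $M_0\in L^r$ with $6<r\leq\infty$, then
$\|M(t)\|_r\leq e^{\delta t}\|M_0\|_r$ for all $t\in[0,T]$, where
$\delta=c_2/\alpha^2$.
\end{itemize}
\end{theorem}

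\begin{remark}
The condition $|\overline{\phi_0}|<1$ excludes only the two constants
$\phi_0\equiv\pm1$. It is not displayed in \cite[Theorem 1.1]{KMS}, but it is
used there to bound the mean value of $\mu$, and it is necessary. Indeed,
\eqref{weak}$_3$ conserves $\overline\phi$, while $\Psi'(\phi)\in L^1(Q_T)$
requires $|\phi|<1$ a.e. Thus Theorem~\ref{main} covers all data for which a
weak solution can exist.
\end{remark}

\subsection{Ideas of proof and related discussion}\label{sec:ideas}

The proof in \cite{KMS} discretizes time implicitly. Each step is a nonlinear
elliptic system, solved by the Leray--Schauder principle together with monotone
operator theory and elliptic bootstrapping. Several families of interpolants
then have to be compared. A plain Galerkin method would avoid this work, but it
meets three obstacles. We remove them as follows.

First, the kinetic energy balance requires testing the mass equation with
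$|v|^2/2$. We put all products of the discrete velocities into the Galerkin
space of $\phi$. We put the data $\phi_0$ and $M_0$ into the Galerkin spaces as
well, so they need no approximation. We are free to do so because the proof uses
no uniform bounds on Galerkin projections.

Second, once $\Psi$ is regularized, $\phi$ may leave $[-1,1]$ and $\rho(\phi)$
may become negative. The regularized energy penalizes the excess $(|\phi|-1)_+$
only in $L^2$. On a fixed finite dimensional space, however, this controls the
excess in $L^\infty$. We therefore choose the space first and the strength of
the penalty afterwards. The density then stays positive, and its formula is left
unchanged.

Third, nonlinear functions of $\phi$ are not admissible test functions, so no
$L^q$ bound with $q>1$ is available for the regularized $\Psi'$. We pass to the
limit in a convexity inequality that contains $\Psi$ but not $\Psi'$. Equation
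\eqref{weakmu} and the regularity \eqref{addreg} are then derived for the limit,
at each fixed time.

The approximations converge weakly at \emph{every} time. This gives the weak
continuity of the solution and the energy inequality for all $t$ directly.

\subsection{Physical background}\label{sec:phys}

The law \eqref{defrho} is that of Abels, Garcke and Gr\"un \cite{AGG}. Since
$\rho$ is affine in $\phi$, the Cahn--Hilliard equation implies the mass balance
$\partial_t\rho+\dvr(\rho v+J)=0$. The fields $h$ and $\mu$ are the variational
derivatives of the free energy $E_{tot}(0,M,\phi)$ with respect to $M$ and
$\phi$. These two facts give \eqref{energy} formally, and our approximation
preserves both. The derivation of the model is explained in \cite{KMS20,KMS}.

\subsection{Bibliographical remarks}\label{sec:bib}

Without magnetization, weak solutions were obtained by Abels, Depner and Garcke
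\cite{ADG}. Their time discretization underlies \cite{KMS} and is still used for
related systems, see e.g.\ \cite{ChenWu}. The magnetic model with matched
densities and a polynomial potential is treated in \cite{KMS20}. The closest
Galerkin construction known to us is Frigeri's \cite{Frigeri}, for a nonlocal
model without magnetization. It uses a nonlinear extension of $\rho$, a
correction term in the momentum equation, two further regularizing terms and
three successive limits. Giorgini \cite{Giorgini} constructs strong solutions by
discretizing only the velocity. The need to test a discrete mass balance with
$|v|^2$ is familiar in numerical analysis, see e.g.\ \cite{LiuWalk,Grun}.

Several steps below adapt known ideas. From \cite{KMS20,KMS} come the strong
convergence of $\nabla M$ as the key to the limit passage, the use of higher
integrability of $\nabla M$ to prove \eqref{addreg}, the derivation of
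\eqref{init} from \eqref{energy}, and the test function behind (iii). The
compactness argument is that of Hopf \cite{Hopf}. The bound on $\overline\mu$ is
a variant of a standard one, cf.\ \cite{KNP,ADG}.
Proposition~\ref{prop:convex} is an $L^q$ form of a result in
\cite{AbelsWilke}, proved here by a resolvent argument in the spirit of
\cite{Brezis,BrezisStrauss}. Lemma~\ref{lem:meyers} and its proof go back to
Meyers \cite{Meyers} and Gr\"oger \cite{Groger}. All these steps are proved in
full below. Our contribution is the scheme of Section~\ref{sec:galerkin} and the
shorter route to the theorem that it allows.

\section{Existence of solutions to a finite dimensional model}

\subsection{Reformulation of the problem using a convex potential}

The function $F(s)=\Psi(s)+\frac\kappa2s^2$ is convex and continuous on
$[-1,1]$. For $k\in\mathbb N$ and $s\in\R$ let
\[
F_k(s)=\min_{|r|\leq1}\bigl(F(r)+k|s-r|^2\bigr)
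\]
be its Moreau envelope. It is convex, of class $C^1$ and nondecreasing in $k$
\cite[Proposition 2.11]{Brezis}, and
\begin{equation}\label{moreau}
F_k\uparrow F\ \text{ on }[-1,1],\qquad
F_k(s)\geq\min F+k(|s|-1)_+^2\ \text{ on }\R.
\end{equation}
We set
\[
\cF(\phi)=\int_\Omega\Bigl(\frac\eta2|\nabla\phi|^2+F(\phi)\Bigr),\qquad\phi\in K,
\]
and define $\cF_k$ on $H^1$ in the same way, with $F_k$ in place of $F$.

We need the following consequence of (N). Let $1<q\leq2$, $u\in H^1$ and
$g\in L^q$. Then
\begin{equation}\label{neumann}
(\nabla u,\nabla\psi)=(g,\psi)\ \ \forall\psi\in H^1\cap L^\infty
\quad\Longrightarrow\quad u=(1-\Delta)^{-1}(g+u)\in W^{2,q}_n.
\end{equation}
Indeed, by Green's formula the difference $w\in L^q$ of the two sides satisfies
$(w,(1-\Delta)\psi)=0$ for all $\psi\in W^{2,q'}_n\subset H^1\cap L^\infty$.
Hence $w=0$ by (N).

The next result reduces \eqref{weakmu} to an inequality.

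\begin{proposition}\label{prop:convex}
Let $1<q\leq2$, $f\in L^q$ and $\phi\in K$, and suppose that
\begin{equation}\label{VI}
\cF(\phi)+(f,\chi-\phi)\leq\cF(\chi)\qquad\text{for all }\chi\in K.
\end{equation}
Then $|\phi|<1$ a.e., $\phi\in W^{2,q}_n$, $-\eta\Delta\phi+F'(\phi)=f$ a.e., and
\[
\|F'(\phi)\|_q\leq\|f\|_q,\qquad \|\phi\|_{W^{2,q}}\leq C(1+\|f\|_q),
\]
where $C$ depends only on $\Omega$, $\eta$ and $q$.
\end{proposition}

\begin{proof}
Let $\theta(s)=|s|^{q-2}s$ and $\eps>0$. The map
$s\mapsto s+\eps\theta(F'(s))$ is an increasing bijection from $(-1,1)$ to $\R$,
and its inverse $R_\eps$ is $1$-Lipschitz. Hence $\chi_\eps=R_\eps(\phi)\in K$
and $|\nabla\chi_\eps|\leq|\nabla\phi|$. The function $z_\eps=F'(\chi_\eps)$ is
bounded, and $\phi-\chi_\eps=\eps\theta(z_\eps)$. The convexity of $F$ and
\eqref{VI} give
\[
\eps\|z_\eps\|_q^q=(z_\eps,\phi-\chi_\eps)\leq\cF(\phi)-\cF(\chi_\eps)
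\leq(f,\phi-\chi_\eps)\leq\eps\|f\|_q\|z_\eps\|_q^{q-1}.
\]
Thus $\|z_\eps\|_q\leq\|f\|_q$ and
$\|\phi-\chi_\eps\|_{q'}\leq\eps\|f\|_q^{q-1}$. So $\chi_\eps\to\phi$ a.e.\
along a sequence $\eps\to0$. Since $|F'|$ blows up at $\pm1$, Fatou's lemma
shows that $|\phi|<1$ a.e.\ and $\|F'(\phi)\|_q\leq\|f\|_q$.

Put $g=f-F'(\phi)\in L^q$. For $\zeta\in K$ take $\chi=\phi+s(\zeta-\phi)$ in
\eqref{VI}, divide by $s$ and let $s\downarrow0$. The quotients
$(F(\chi)-F(\phi))/s$ lie between $F'(\phi)(\zeta-\phi)$ and
$F(\zeta)-F(\phi)$, and they converge to the former. Therefore
\[
(g,\zeta-\phi)\leq\eta(\nabla\phi,\nabla\zeta-\nabla\phi)
\leq\frac\eta2\bigl(\|\nabla\zeta\|_2^2-\|\nabla\phi\|_2^2\bigr).
\]
Now let $\psi\in H^1\cap L^\infty$ and choose
$\zeta=\max\{-1,\min\{1,\phi+s\psi\}\}$. Then
$|\nabla\zeta|\leq|\nabla\phi+s\nabla\psi|$ and $|\zeta-\phi|\leq s|\psi|$.
Moreover $(\zeta-\phi)/s\to\psi$ a.e.\ as $s\downarrow0$, because $|\phi|<1$
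a.e. Dividing by $s$, we obtain $(g,\psi)\leq\eta(\nabla\phi,\nabla\psi)$ in the
limit. Equality holds, since $\psi$ may be replaced by $-\psi$. The remaining
assertions follow from \eqref{neumann} and (N).
\end{proof}

\subsection{Analysis of a Galerkin model}\label{sec:galerkin}

Choose sequences $(\omega_j)$ dense in $V$, $(Z_j)$ dense in
$H^1(\Omega;\R^3)$, and $(\chi_j)$ dense in $K$ for the $H^1$ norm, with
$Z_1=M_0$ and $\chi_1=\phi_0$. The span of the $\chi_j$ is dense in $H^1$,
because $K$ spans $H^1\cap L^\infty$. Define
\begin{equation}\label{XN}
V_N=\spn_{j\leq N}\{\omega_j\},\qquad Y_N=\spn_{j\leq N}\{Z_j\},\qquad
X_N=\spn_{i,j\leq N}\{1,\ \chi_j,\ \omega_i\cdot\omega_j\}.
\end{equation}
Then $X_N\subset H^1\cap L^\infty$, and $|v|^2\in X_N$ whenever $v\in V_N$.

Given $(v,M,\phi,\mu,h)$, with $\rho$ and $J$ as in \eqref{defrho}, we introduce
the linear forms
\begin{align*}
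\cA(\omega)&=\bigl(v,((\rho v+J)\cdot\nabla)\omega\bigr)-(2\nu(\phi)\D v,\D\omega)
 -(\phi\nabla\mu,\omega)+\bigl(h,(\omega\cdot\nabla)M\bigr),\\
\cB(Z)&=-\bigl((v\cdot\nabla)M+h,Z\bigr),\\
\cC(\chi)&=(\phi v-\nabla\mu,\nabla\chi).
\end{align*}
The Galerkin problem with parameter $k$ asks for $v(t)\in V_N$,
$M(t),h(t)\in Y_N$ and $\phi(t),\mu(t)\in X_N$ such that, for all
$(\omega,Z,\chi)\in V_N\times Y_N\times X_N$,
\begin{gather}
(\partial_t(\rho v),\omega)=\cA(\omega),\qquad (\partial_tM,Z)=\cB(Z),\qquad
(\partial_t\phi,\chi)=\cC(\chi),\label{G1}\\
(h,Z)=(\xi(\phi)\nabla M,\nabla Z)+\alpha^{-2}\bigl(\xi(\phi)(|M|^2-1)M,Z\bigr),\label{G2}\\
\bigl(\mu+\kappa\phi-\xi'(\phi)e(M),\chi\bigr)
 =\eta(\nabla\phi,\nabla\chi)+(F_k'(\phi),\chi),\label{G3}\\
(\rho_0v(0),\omega)=(\rho_0v_0,\omega),\qquad M(0)=M_0,\qquad\phi(0)=\phi_0.\label{G4}
\end{gather}

Fix $b>1$ so close to $1$ that $\rho_*:=\min_{[-b,b]}\rho>0$. Let $E_k$ denote
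$E_{tot}$ with $\Psi(s)$ replaced by $F_k(s)-\frac\kappa2s^2$. By
\eqref{moreau}, if $\|\phi\|_\infty\leq b$, then
\begin{equation}\label{coercive}
E_k(v,M,\phi)+C_0\geq\frac{\rho_*}2\|v\|_2^2+c_1\int_\Omega e(M)
+\frac\eta2\|\nabla\phi\|_2^2+k\|(|\phi|-1)_+\|_2^2,
\end{equation}
where $C_0=|\Omega|(\max|F|+\frac\kappa2b^2)$.

\begin{theorem}\label{thm:galerkin}
For every $N$ there is $k=k_N\geq N$ such that \eqref{G1}--\eqref{G4} has a
solution on $[0,T]$ with $(v,M,\phi)$ of class $C^1$ in time. For all
$t\in[0,T]$ it satisfies $\|\phi(t)\|_\infty<b$,
$\overline{\phi(t)}=\overline{\phi_0}$ and
\begin{equation}\label{Genergy}
E_{k}(v(t),M(t),\phi(t))+\int_0^t\int_\Omega
\bigl(2\nu(\phi)|\D v|^2+|\nabla\mu|^2+|h|^2\bigr)\leq E_0.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Choice of $k$.} The continuous function
$\phi\mapsto\|(|\phi|-1)_+\|_2^2$ is positive on the compact set
$\{\phi\in X_N:\|\phi\|_\infty=b\}$. Let $m_N>0$ be its minimum there, and choose
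$k\geq N$ with $km_N>E_0+C_0$. By \eqref{coercive}, the set
\[
S=\{(v,M,\phi)\in V_N\times Y_N\times X_N:\ \|\phi\|_\infty\leq b,\ E_k(v,M,\phi)\leq E_0\}
\]
is compact and contained in the open set
$\mathcal O=\{(v,M,\phi):\|\phi\|_\infty<b\}$.

\emph{Local existence.} Equations \eqref{G2} and \eqref{G3} say that $(h,\mu)$
is the $L^2$ gradient of the $C^1$ function $(M,\phi)\mapsto E_k(0,M,\phi)$ on
$Y_N\times X_N$. The last two equations in \eqref{G1} then give $\partial_tM$
and $\partial_t\phi$, hence $\partial_t\rho$, as continuous functions of
$(v,M,\phi)$. The first reads
$(\rho\,\partial_tv,\omega)=\cA(\omega)-(\partial_t\rho\,v,\omega)$. It can be
solved for $\partial_tv$ on $\mathcal O$, where $\rho\geq\rho_*$. Peano's
theorem yields a maximal solution in $\mathcal O$. The choice $\chi=1$ shows
that $\overline\phi$ is constant.

\emph{Energy balance.} Since $(v,\nabla\chi)=0$, equation \eqref{G1}$_3$ and
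\eqref{defrho} give $(\partial_t\rho,\chi)=(\rho v+J,\nabla\chi)$ for
$\chi\in X_N$. By \eqref{XN} we may take $\chi=|v|^2/2$, which gives
\[
(\partial_t(\rho v),v)-\frac{d}{dt}\int_\Omega\frac{\rho|v|^2}2
=\Bigl(\partial_t\rho,\frac{|v|^2}2\Bigr)
=\bigl(v,((\rho v+J)\cdot\nabla)v\bigr).
\]
Hence the choice $(\omega,Z,\chi)=(v,h,\mu)$ in \eqref{G1} yields
\begin{align*}
\frac{d}{dt}\int_\Omega\frac{\rho|v|^2}2
 &=-\int_\Omega2\nu(\phi)|\D v|^2-(\phi\nabla\mu,v)+(h,(v\cdot\nabla)M),\\
\frac{d}{dt}E_k(0,M,\phi)=\cB(h)+\cC(\mu)
 &=-\|h\|_2^2-\|\nabla\mu\|_2^2+(\phi\nabla\mu,v)-(h,(v\cdot\nabla)M).
\end{align*}
The coupling terms cancel in the sum. The initial energy is at most $E_0$,
because $F_k\leq F$ on $[-1,1]$ and $v(0)$ is the orthogonal projection of $v_0$
for the scalar product $(\rho_0\,\cdot,\cdot)$. This proves \eqref{Genergy} on
the interval of existence. In particular the solution stays in the compact set
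$S\subset\mathcal O$, so it is global.
\end{proof}

\section{Proof of Theorem~\ref{main}}

From now on the solution from Theorem~\ref{thm:galerkin}, and all quantities
built from it, carry the superscript $N$. Constants $C$ are independent of $N$
and $t$, and subsequences are not relabeled.

\subsection{Compactness of the sequence of approximations}

The following observation handles all variable coefficients.

\begin{lemma}\label{lem:weight}
Let $U\subset\R^m$ be bounded and open. Suppose that $0<c\leq a_i\leq C$, that
$a_i\to a$ in measure on $U$, and that $w_i\wto w$ in $L^2(U)$. Then
$a_iw_i\wto aw$ in $L^2(U)$ and
\[
\int_Ua_i|w_i|^2\geq\int_Ua|w|^2+c\int_U|w_i-w|^2+o(1).
\]
\end{lemma}

\begin{proof}
By dominated convergence, $a_iz\to az$ in $L^2(U)$ for every $z\in L^2(U)$. This
gives the first claim. The second follows from
$a_i|w_i|^2=a_i|w|^2+a_i|w_i-w|^2+2a_iw\cdot(w_i-w)$.
\end{proof}

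\subsubsection{Uniform bounds}
We have $2\|\D v\|_2^2=\|\nabla v\|_2^2$ on $H^1_{0,\dvr}$. Thus
\eqref{coercive} and \eqref{Genergy} give
\begin{equation}\label{bounds}
\begin{gathered}
\|v^N(t)\|_2+\|M^N(t)\|_{H^1}+\|\phi^N(t)\|_{H^1}
 +N\|(|\phi^N(t)|-1)_+\|_2^2\leq C,\\
\int_0^T\bigl(\|v^N\|_{H^1}^2+\|\nabla\mu^N\|_2^2+\|h^N\|_2^2\bigr)\leq C.
\end{gathered}
\end{equation}
By $\|v\|_3^2\leq\|v\|_2\|v\|_6$, the sequence $(v^N)$ is also bounded in
$L^4(0,T;L^3)$.

Put $f^N=\mu^N+\kappa\phi^N-\xi'(\phi^N)e(M^N)$. Testing \eqref{G3} with
$\chi-\phi^N$ and using convexity, we find
\begin{equation}\label{GVI}
\cF_{k_N}(\phi^N)+(f^N,\chi-\phi^N)\leq\cF_{k_N}(\chi)\leq\cF(\chi)
\qquad\text{for }\chi\in K\cap X_N.
\end{equation}
By \eqref{bounds}, the bound $|\phi^N|\leq b$ and Poincar\'e's inequality,
$\|f^N-\overline{\mu^N}\|_1\leq C(1+\|\nabla\mu^N\|_2)$. Hence \eqref{GVI} with
$\chi=\pm1$ gives
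\[
(\pm1-\overline{\phi_0})\,\overline{\mu^N}\leq C(1+\|\nabla\mu^N\|_2).
\]
As $|\overline{\phi_0}|<1$, it follows that $(\mu^N)$ is bounded in
$L^2(0,T;H^1)$.

Finally, H\"older's inequality and \eqref{bounds} show that
\begin{equation}\label{formbounds}
\|\cA^N\|_{V'}+\|\cB^N\|_{(H^1)'}+\|\cC^N\|_{(H^1)'}
\leq C\bigl(\|v^N\|_3\|\nabla\mu^N\|_2+\|v^N\|_{H^1}+\|\nabla\mu^N\|_2+\|h^N\|_2\bigr).
\end{equation}
The right hand side is bounded in $L^{4/3}(0,T)$.

\subsubsection{Convergence at every time and continuity in time}
By \eqref{G1} and \eqref{formbounds}, for fixed $j$ the functions
$(\rho^Nv^N,\omega_j)$, $(M^N,Z_j)$ and $(\phi^N,\chi_j)$, $N\geq j$, are bounded
and equicontinuous on $[0,T]$. By the Arzel\`a--Ascoli theorem and a diagonal
argument, they all converge uniformly along one subsequence. Together with
\eqref{bounds} and Rellich's theorem this yields, for every $t\in[0,T]$,
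\begin{equation}\label{convMphi}
M^N(t)\to M(t),\quad\phi^N(t)\to\phi(t)\qquad
\text{weakly in }H^1\text{ and strongly in }L^4.
\end{equation}
The limits are bounded in $H^1$, and their products with the $Z_j$ and $\chi_j$
are continuous in $t$. Hence
\[
M,\phi\in C_w([0,T];H^1)\subset C([0,T];L^4).
\]
Moreover $M(0)=M_0$ and $\phi(0)=\phi_0$, and $\phi(t)\in K$ by \eqref{bounds}.

Let $\ell_j\in C([0,T])$ be the limit of $(\rho^Nv^N,\omega_j)$, and let
$\rho=\rho(\phi)$. By Lemma~\ref{lem:weight}, every weak limit point
$w\in L^2_{\dvr}$ of $(v^N(t))$ satisfies
\begin{equation}\label{ell}
(\rho(t)w,\omega_j)=\ell_j(t)\qquad\text{for all }j.
\end{equation}
These relations determine $w$, since $(\rho(t)\,\cdot,\cdot)$ is an equivalent
scalar product on $L^2_{\dvr}$ and the $\omega_j$ are dense there. Writing
$v(t)=w$, we get
\begin{equation}\label{convv}
v^N(t)\wto v(t)\quad\text{in }L^2\text{ for every }t\in[0,T].
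\end{equation}
If $t_i\to t$, then every weak limit point of $(v(t_i))$ also satisfies
\eqref{ell}. Hence $v\in C_w([0,T];L^2_{\dvr})$. By \eqref{G4} and \eqref{ell},
$v(0)=v_0$.

\subsubsection{Convergence in space and time}
By \eqref{bounds}, \eqref{convMphi}, \eqref{convv} and dominated convergence in
time, we have $M^N\to M$ and $\phi^N\to\phi$ in $L^4(Q_T)$,
$\nabla M^N\wto\nabla M$ in $L^2(Q_T)$, and $v^N\wto v$ in
$L^2(0,T;H^1_{0,\dvr})$. In particular, continuous functions of $\phi^N$
converge boundedly in measure. Along a further subsequence,
\[
\mu^N\wto\mu\ \text{ in }L^2(0,T;H^1),\qquad h^N\wto h\ \text{ in }L^2(Q_T).
\]

The embedding $L^2\subset H^{-1}=(H^1_0)'$ is compact, so \eqref{convv} implies
$v^N\to v$ in $L^2(0,T;H^{-1})$. The inequality
$\|w\|_2^2\leq\|w\|_{H^{-1}}\|w\|_{H^1_0}$ gives $v^N\to v$ in $L^2(Q_T)$.
Interpolating with the bound in $L^2(0,T;L^6)$, we obtain
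\begin{equation}\label{strongv}
v^N\to v\quad\text{in }L^2(0,T;L^3).
\end{equation}

For $Z=Z_j$, the right hand side of \eqref{G2} is bounded and converges for every
$t$, by \eqref{convMphi} and Lemma~\ref{lem:weight}. By density it follows that,
for a.e.\ $t$,
\begin{equation}\label{limh}
(h,Z)=(\xi(\phi)\nabla M,\nabla Z)+\alpha^{-2}\bigl(\xi(\phi)(|M|^2-1)M,Z\bigr)
\qquad\text{for all }Z\in H^1.
\end{equation}
Thus the weak limit $h$ is the field defined in \eqref{defh}. Taking $Z=M^N$ in
\eqref{G2} and $Z=M$ in \eqref{limh}, we find
\[
\int_{Q_T}\xi(\phi^N)|\nabla M^N|^2
=\int_{Q_T}\Bigl(h^N\cdot M^N-\frac{\xi(\phi^N)}{\alpha^2}(|M^N|^2-1)|M^N|^2\Bigr)
\longrightarrow\int_{Q_T}\xi(\phi)|\nabla M|^2.
\]
Lemma~\ref{lem:weight} now gives
\begin{equation}\label{strongM}
\nabla M^N\to\nabla M\ \text{ in }L^2(Q_T),\qquad\text{and hence}\qquad
e(M^N)\to e(M)\ \text{ in }L^1(Q_T).
\end{equation}

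\subsubsection{The energy inequality}\label{sec:energy}
For fixed $k$ and large $N$ we have $\cF_{k_N}\geq\cF_k$. Letting first
$N\to\infty$ and then $k\to\infty$, we deduce from \eqref{convMphi} and
\eqref{moreau} that
\begin{equation}\label{lscF}
\cF(\phi(t))\leq\liminf_{N\to\infty}\cF_{k_N}(\phi^N(t))\qquad\text{for every }t\in[0,T].
\end{equation}
Consider the other terms in \eqref{Genergy}. Those containing $\kappa\phi^2$ and
$(|M|^2-1)^2$ converge by \eqref{convMphi}. The rest are lower semicontinuous by
Lemma~\ref{lem:weight}, applied on $\Omega$ or on $\Omega\times(0,t)$. This
proves \eqref{energy} for every $t$.

\subsection{Recovering the weak formulations}

\subsubsection{The evolution equations}\label{sec:evolution}
Fix $\omega\in V$ and $Z,\chi\in H^1$. By \eqref{strongv}, \eqref{strongM} and
dominated convergence, the products
\[
v^N\otimes\nabla\omega,\quad \nu(\phi^N)\D\omega,\quad \phi^N\omega,\quad
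(\omega\cdot\nabla)M^N,\quad v^N\otimes Z,\quad \phi^N\nabla\chi
\]
converge strongly in $L^2(Q_T)$. In $\cA^N(\omega)$, $\cB^N(Z)$ and
$\cC^N(\chi)$ they are paired with factors that converge weakly in $L^2(Q_T)$,
and the remaining terms are linear. We may therefore integrate \eqref{G1} over
$(0,t)$ and pass to the limit. For every $t$ this gives
\begin{gather*}
(\rho(t)v(t)-\rho_0v_0,\omega)=\int_0^t\cA(\omega),\\
(M(t)-M_0,Z)=\int_0^t\cB(Z),\qquad (\phi(t)-\phi_0,\chi)=\int_0^t\cC(\chi),
\end{gather*}
first for $(\omega,Z,\chi)=(\omega_j,Z_j,\chi_j)$. The limit forms also obey
\eqref{formbounds}, so the identities extend by density to
$V\times H^1\times H^1$. Hence $\rho v$, $M$ and $\phi$ are primitives of
integrable functions with values in $V'$, $(H^1)'$ and $(H^1)'$, respectively.
The product rule, together with \eqref{limh} and
$(\phi v,\nabla\chi)=-((v\cdot\nabla)\phi,\chi)$, yields \eqref{weak}. In
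addition,
\begin{equation}\label{dtM}
\partial_tM=-(v\cdot\nabla)M-h\in L^2(0,T;L^{3/2}),
\end{equation}
because $v\in L^2(0,T;L^6)$ and $\nabla M\in L^\infty(0,T;L^2)$.

\subsubsection{The chemical potential and the improved regularity}\label{sec:mu}
Let $f=\mu+\kappa\phi-\xi'(\phi)e(M)$. Integrate \eqref{GVI} with $\chi=\chi_j$
over a measurable set $I\subset(0,T)$. Then
\[
\int_I(f^N,\chi_j-\phi^N)\to\int_I(f,\chi_j-\phi).
\]
Indeed, $\mu^N+\kappa\phi^N$ converges weakly in $L^2(Q_T)$ and $e(M^N)$
strongly in $L^1(Q_T)$, while the factors multiplying them converge boundedly in
measure. Fatou's lemma and \eqref{lscF} now give
\[
\int_I\bigl[\cF(\phi)+(f,\chi_j-\phi)\bigr]\leq|I|\,\cF(\chi_j).
\]
As $I$ is arbitrary, for a.e.\ $t$ the pair $(\phi(t),f(t))$ satisfies
\eqref{VI} with $\chi=\chi_j$ for all $j$. Since $f(t)\in L^1$, both sides of
\eqref{VI} are continuous in $\chi\in K$ for the $H^1$ norm, by dominated
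convergence. Hence \eqref{VI} holds for all $\chi\in K$.

To apply Proposition~\ref{prop:convex} we need $f(t)\in L^q$ for some $q>1$.

\begin{lemma}\label{lem:meyers}
There are $p\in(2,6]$ and $C$, depending only on $\Omega$, $c_1$ and $c_2$, with
the following property. If $a$ is measurable with $c_1\leq a\leq c_2$, and
$u\in H^1$, $g\in L^2$ satisfy $(a\nabla u,\nabla\psi)=(g,\psi)$ for all
$\psi\in H^1$, then $\|\nabla u\|_p\leq C\|g\|_2$.
\end{lemma}

\begin{proof}
Write $\Pi(a\nabla u)=\nabla w$ with $\overline w=0$. Then
$(\nabla w,\nabla\psi)=(g,\psi)$ for all $\psi\in H^1$. Poincar\'e's inequality
and \eqref{neumann} give
$\|\nabla w\|_6\leq C\|w\|_{W^{2,2}}\leq C\|g\|_2$. The field $\nabla u$ is a
fixed point of the map
\[
G\mapsto\Pi\bigl((1-a/c_2)G\bigr)+\nabla w/c_2.
\]
The projection $\Pi$ has norm $1$ on $L^2$, and it is bounded on $L^6$ by (H). By
the Riesz--Thorin theorem there is $p\in(2,6]$ with
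$\lambda:=(1-c_1/c_2)\|\Pi\|_{L^p\to L^p}<1$. The map is then a contraction both
on $L^2$ and on $L^p\subset L^2$. Its unique fixed point in $L^2$ therefore lies
in $L^p$, and $(1-\lambda)\|\nabla u\|_p\leq\|\nabla w\|_p/c_2$.
\end{proof}

Since $M$ is bounded in $L^6$, the lemma applies to each component of
\eqref{limh}. It gives $\|\nabla M(t)\|_p\leq C(1+\|h(t)\|_2)$ for a.e.\ $t$, so
$M\in L^2(0,T;W^{1,p})$. Put $q=\frac{2p}{p+2}\in(1,\frac32]$. By H\"older's
inequality,
\[
\|f\|_q\leq C\bigl(1+\|\mu\|_2+\|\nabla M\|_2\|\nabla M\|_p+\|M\|_6^4\bigr),
\]
and the right hand side belongs to $L^2(0,T)$. We apply
Proposition~\ref{prop:convex} for a.e.\ $t$. Since
$\Psi'(\phi)=F'(\phi)-\kappa\phi$, it yields \eqref{weakmu} and the rest of
\eqref{addreg}.

\subsection{The attainment of the initial data}\label{sec:init}

Let $t_i\to0$. Since $M,\phi\in C([0,T];L^4)$ and $|\phi|\leq1$, the integrals of
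$\Psi(\phi)$ and of $\xi(\phi)(|M|^2-1)^2$ are continuous in time. Apply
Lemma~\ref{lem:weight} to the other three terms of $E_{tot}$, using the weak
continuity of $v$, $\nabla M$ and $\nabla\phi$. With \eqref{energy} this gives
\begin{align*}
0&\geq E_{tot}(v(t_i),M(t_i),\phi(t_i))-E_0\\
&\geq\frac{\rho_*}2\|v(t_i)-v_0\|_2^2+\frac{c_1}2\|\nabla M(t_i)-\nabla M_0\|_2^2
+\frac\eta2\|\nabla\phi(t_i)-\nabla\phi_0\|_2^2+o(1),
\end{align*}
and \eqref{init} follows.

\subsection{The boundary condition and the Lebesgue bounds for
\texorpdfstring{$M$}{M}}\label{sec:Lr}

We have $h\in L^2(Q_T)$ and $M\in L^\infty(0,T;L^6)$, so
$\dvr(\xi(\phi)\nabla M)\in L^2(Q_T)$ by \eqref{defh}. Identity \eqref{limh} says
that the boundary term in the Stokes formula vanishes for every $Z\in H^1$. This
is (ii).

For (iii), let $6<r<\infty$ and $L>0$. For $s\geq0$ and $z\in\R^3$ set
\[
\sigma(s)=\min\{s,L\}^{r-2},\qquad \Phi(z)=\int_0^{|z|}\sigma(s)s\,ds,\qquad
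\Gamma(z)=\nabla\Phi(z)=\sigma(|z|)z.
\]
Since $\sigma(s)\geq(s/|z|)^{r-2}\sigma(|z|)$ for $0<s\leq|z|$, we have
$0\leq z\cdot\Gamma(z)\leq r\Phi(z)$. The map $\Gamma$ is Lipschitz, so
$\Gamma(M)\in L^\infty(0,T;H^1)$, and
\[
\nabla M\cdot\nabla\Gamma(M)=\sigma(|M|)|\nabla M|^2
+\sigma'(|M|)\,|M|\,\bigl|\nabla|M|\bigr|^2\geq0.
\]
Multiply \eqref{dtM} by $\Gamma(M)\in L^\infty(0,T;L^3)$ and integrate. The chain
rule in time applies, because $M(x,\cdot)$ is absolutely continuous for a.e.\
$x$. The transport term $(v,\nabla\Phi(M))$ vanishes, because
$\Phi(M)\in W^{1,3/2}$ and $v\in H^1_{0,\dvr}$. By \eqref{limh} with
$Z=\Gamma(M)$, for every $t$,
\begin{align*}
\int_\Omega\Phi(M(t))-\int_\Omega\Phi(M_0)=-\int_0^t(h,\Gamma(M))
&\leq\frac{c_2}{\alpha^2}\int_0^t(M,\Gamma(M))\\
&\leq r\delta\int_0^t\int_\Omega\Phi(M).
\end{align*}
Gronwall's lemma gives
$\int_\Omega\Phi(M(t))\leq e^{r\delta t}\int_\Omega\Phi(M_0)$. As $L\to\infty$ we
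have $\Phi(z)\uparrow|z|^r/r$, which proves (iii) for finite $r$. Letting
$r\to\infty$ gives the remaining case.

\subsection{Summary of the proof of Theorem~\ref{main}}

The regularity \eqref{spaces} follows from \eqref{convMphi}, \eqref{convv}, the
continuity statements accompanying them, the uniform bounds, \eqref{dtM} and
\eqref{addreg}. The identities \eqref{weak} are proved in
Section~\ref{sec:evolution}, \eqref{weakmu} and \eqref{addreg} in
Section~\ref{sec:mu}, and \eqref{init} in Section~\ref{sec:init}. Item (i) is
proved in Section~\ref{sec:energy}, and items (ii) and (iii) in
Section~\ref{sec:Lr}. The proof is complete. \hfill$\Box$

\end{document}
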